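\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dn}{\dim^{+1}_{\mathrm{nuc}}}
\numberwithin{equation}{section}

\title[Primitive quotients of virtually nilpotent groups]{A short proof of classifiability for primitive quotients of virtually nilpotent group C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Eckhardt's theorem that irreducible representations of finitely generated virtually nilpotent groups generate classifiable C*-algebras with unique trace and real rank 0. Passing repeatedly to corners leads, by the ascending chain condition on subgroups, to a twisted group C*-algebra satisfying Kleppner's condition. No character theory is needed. Simplicity, uniqueness of the trace and finite nuclear dimension, which the original proof takes from earlier papers, are proved along the way.
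\end{abstract}
\maketitle

\section{Introduction}
The Elliott program classifies the simple, separable, nuclear C*-algebras that have finite nuclear dimension and satisfy the universal coefficient theorem (UCT). As usual we call these algebras \textbf{classifiable}. Write $C^*_\pi(G)$ for the C*-algebra generated by a unitary representation $\pi$ of a group $G$. Building on the nilpotent case \cite{EG,EM}, Eckhardt proved the following in \cite{Eck}. Our purpose is to give a simpler proof.

\begin{thmx}[Eckhardt]\label{thm:A}
If $\pi$ is an irreducible unitary representation of a finitely generated virtually nilpotent group $G$, then $C^*_\pi(G)$ is a classifiable C*-algebra with a unique trace and real rank 0.
\end{thmx}

The proof in \cite{Eck} starts from three earlier theorems. The algebra $C^*_\pi(G)$ is simple (Moore--Rosenberg, Poguntke), it has a unique trace (Howe, Kaniuth), and it has finite nuclear dimension (Eckhardt--Gillaspy--McKenney); see \cite{EGM} for all three. The trace is then restricted to a nilpotent subgroup of finite index, extended by zero, and analyzed with the Carey--Moran vanishing theorem \cite{CM} and further results of \cite{EGM}. After several twisted crossed product decompositions, $C^*_\pi(G)$ appears as a summand of a direct sum of matrix algebras over twisted group C*-algebras. The detour is there because the trace need not vanish on enough of $G$.

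We postpone traces until the group has been improved. Say that a group $U$ of unitaries containing the scalars $\T$ satisfies \textbf{Kleppner's condition} if
\begin{equation}\tag{K}\label{K}
\text{every } u\in U\setminus\T \text{ has infinitely many conjugates in } U.
\end{equation}
If $\T\pi(G)$ fails \eqref{K}, then an offending conjugacy class generates a finite dimensional algebra, and we cut down by one of its minimal projections. The corner is generated by a projective representation of a finite index subgroup of $G$, and this representation has a \emph{strictly larger kernel}. Since $G$ has no infinite ascending chain of subgroups, \eqref{K} holds after finitely many steps. At that point Bessel's inequality determines the trace.

\begin{example}
Here is what happens to the example of Vigdorovich that illustrates the difficulty in \cite{Eck}. Let $\pi_0$ be an irreducible representation of the integer Heisenberg group $L$ that generates an irrational rotation algebra $A_\theta$. Represent $G=L^2\rtimes\Z/2\Z$ by $\pi(x,y)=\operatorname{diag}(\pi_0(x),\pi_0(y))$ and the flip, so that $C^*_\pi(G)=M_2\otimes A_\theta$. The element $\operatorname{diag}(e^{2\pi i\theta},1)$ of $\pi(G)$ has two conjugates, and they generate the diagonal of $M_2$. Cutting by $e_{11}$ leaves the group $\T\pi_0(L)$, which satisfies \eqref{K}.
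\end{example}

In general we obtain

\begin{thmx}\label{thm:B}
Let $G$ be finitely generated and virtually nilpotent, and suppose that $C^*_\pi(G)$ has center $\C1$. Then $C^*_\pi(G)$ is simple, has a unique trace, and
\begin{equation*}
C^*_\pi(G)\cong M_n\otimes C^*_r(\Gamma,\sigma)
\end{equation*}
for some $n\geq1$, some quotient $\Gamma$ of a finite index subgroup of $G$ and some $\sigma\in Z^2(\Gamma,\T)$.
\end{thmx}

For irreducible $\pi$ this decomposition is implicit in \cite{Eck}; what is new is the route to it. The same route shortens the proof of finite nuclear dimension. Condition \eqref{K} makes the finite extension at the top of the group strongly outer, so one application of a theorem of Matui and Sato \cite{MS} reduces us to nilpotent groups. For those we give a short induction on Hirsch length. Its tools, fibering over the center and Rokhlin dimension, come from Eckhardt and McKenney \cite{EM}, as does the use of \cite{MS}. The difference is that we choose the subgroup in the inductive step so that Kronecker's theorem always supplies Rokhlin towers. A reader who prefers to quote \cite{EGM}, as \cite{Eck} does, can skip Section \ref{sec:dim}.

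Several other ideas are borrowed. From \cite{Eck} we keep the two final steps: the UCT comes from Tu's theorem, and real rank 0 from a rotation subalgebra and R\o rdam's criterion. Lemma \ref{lem:corner} is a form of Clifford--Mackey theory and does the work of \cite[Propositions 2.2 and 2.3]{Eck}. Related reductions appear for group rings in \cite{Zal}, for characters in \cite{LV} and for twisted algebras of virtually abelian groups in \cite{Om}. Proposition \ref{prop:simple} is due to Packer \cite{Pa} for nilpotent groups and to B\'edos and Omland \cite{BO} in general. We include a proof, which uses an orthogonality argument in the style of \cite{CM} and an amenability argument as in \cite{Mu}. Lemma \ref{lem:outer} is close to the results of \cite{BO2}.

\section{Results}
\subsection{Notation and background}\label{sec:background}
Our C*-algebras are unital and, apart from sequence algebras and von Neumann algebras, separable. A \textbf{trace} is a tracial state. A \textbf{projective representation} of a group $H$ in $B$ is a homomorphism $\rho:H\to\U(B)/\T$. We write $U_\rho\leq\U(B)$ for the preimage of $\rho(H)$, and say that $\rho$ \textbf{generates} $B$ if $U_\rho$ spans a dense subspace. We put $B_\infty=\ell^\infty(B)/c_0(B)$ and $\dn=\dim_{\mathrm{nuc}}+1$.

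A finitely generated virtually nilpotent group is amenable and all its subgroups are finitely generated, so ascending chains of subgroups stabilize. An infinite finitely generated nilpotent group has a central element of infinite order. Hirsch length is additive over extensions. See \cite[Chapter 1]{Se} for the group theory.

We use the following general results. None of them is specific to virtually nilpotent groups.

\begin{enumerate}
\item[(F1)] Let $\Gamma$ be countable and amenable and let $\sigma\in Z^2(\Gamma,\T)$. Then $C^*_r(\Gamma,\sigma)$ is nuclear and universal for $\sigma$-representations, and its canonical trace is faithful \cite{PR}. It satisfies the UCT (\cite{Tu}, \cite[Theorem 3.1]{BL}).

\item[(F2)] Nuclear dimension does not increase on passing to quotients or matrix algebras \cite{WZ}. If $u$ is a central unitary in $B$, then
\[
\dn(B)\leq 2\sup_{\lambda\in\operatorname{sp}(u)}\dn\bigl(B/\overline{(u-\lambda)B}\bigr)
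\]
(\cite[Lemma 3.1]{Ca}, in the form \cite[Lemma 2.2]{EW}).

\item[(F3)] Let $\alpha\in\operatorname{Aut}(B)$. Suppose that for each $m\geq1$ there are positive elements $f_j\in B_\infty\cap B'$, $j\in\Z/2m\Z$, with $\sum_jf_j=1$, $\alpha(f_j)=f_{j+2}$, and $f_if_j=0$ for distinct $i,j$ of equal parity. Then $\alpha$ has Rokhlin dimension at most $1$, so $\dn(B\rtimes_\alpha\Z)\leq8\dn(B)$ \cite[Theorem 4.1]{HWZ}.

\item[(F4)] Let $B$ be simple, nuclear and infinite dimensional with a unique trace $\tau$.
\begin{enumerate}
\item[(a)] $B$ has finite nuclear dimension if and only if it is $\mathcal Z$-stable \cite{Wi,SWW}.
\item[(b)] If $B$ is $\mathcal Z$-stable, then so is its twisted crossed product by a strongly outer twisted action $(\alpha,\omega)$ of a finite group \cite[Corollary 4.11]{MS}. Here \textbf{strongly outer} means that $\alpha_s$ extends to an outer automorphism of $\pi_\tau(B)''$ for each $s\neq e$.
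\item[(c)] If $B$ is $\mathcal Z$-stable and $\tau_*(K_0(B))$ is dense in $\R$, then $B$ has real rank 0 \cite[Corollary 7.3]{Ro}.
\end{enumerate}

\item[(F5)] Two unitaries with $vuv^*=e^{2\pi i\theta}u$, where $\theta$ is irrational, generate a copy of $A_\theta$. Its unique trace maps $K_0(A_\theta)$ onto $\Z+\theta\Z$; we only need the inclusion $\supseteq$, which is in \cite{Ri}.
\end{enumerate}

\subsection{Corners and Kleppner's condition}

\begin{lemma}\label{lem:fd}
Let $U$ be a group of unitaries such that $C^*(U)$ has trivial center. If $S$ is a finite conjugacy class of $U$, then $D=C^*(S)$ is finite dimensional.
\end{lemma}
\begin{proof}
Conjugation by $U$ permutes $S$, so it induces a finite group $F$ of automorphisms of $D$. The fixed points of $F$ are central in $C^*(U)$, hence scalar. Thus $\sum_{\alpha\in F}\alpha(x)=\phi(x)1$ defines a positive functional $\phi$ on $D$ with $\phi(1)=|F|$ and $\|x\|\leq\phi(x)$ for $x\geq0$. A family of pairwise orthogonal positive elements of norm one in $D$ therefore has at most $|F|$ members. An infinite dimensional C*-algebra contains arbitrarily large such families.
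\end{proof}

\begin{lemma}\label{lem:corner}
Let $B$ have trivial center and be generated by a projective representation $\rho$ of $H$. Let $1_B\in D\subseteq B$ be a finite dimensional C*-subalgebra normalized by $U_\rho$, and let $p$ be a minimal projection of $D$. Then $B\cong M_k\otimes pBp$ for some $k$. Moreover $pBp$ is generated by a projective representation $\rho'$ of a finite index subgroup $H'\leq H$ with
\[
\ker\rho'\supseteq\{h\in H:\rho(h)\subseteq D\}.
\]
\end{lemma}
\begin{proof}
The group $H$ permutes the minimal central projections of $D$ by conjugation. It does so transitively, because the sum over an orbit is central in $B$. Hence all minimal projections of $D$ are equivalent in $B$, and $B\cong M_k\otimes pBp$.

Let $H'$ be the stabilizer of the central support of $p$ in $D$. For $h\in H$ pick a unitary $v\in\rho(h)$ and put
\[
L_h=pDvp=\bigl(pD(vpv^*)\bigr)v.
\]
Now $vpv^*$ is a minimal projection of $D$, and it lies in the same matrix summand as $p$ exactly when $h\in H'$. So $L_h=0$ for $h\notin H'$. For $h\in H'$ we have $L_h=\C wv$, where $w\in D$ satisfies $w^*w=vpv^*$ and $ww^*=p$. Then $wv$ is a unitary of $pBp$, and we let $\rho'(h)$ be its class modulo scalars. Since $U_\rho$ normalizes $D$ we have $L_gL_h\subseteq L_{gh}$, so $\rho'$ is a homomorphism. It generates $pBp$ because $pvp\in L_h$. Finally, if $v\in D$ then $h\in H'$ and $L_h=pDp=\C p$.
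\end{proof}

\begin{proposition}\label{prop:reduce}
Let $G$ and $\pi$ be as in Theorem \ref{thm:B}. Then $C^*_\pi(G)\cong M_n\otimes B$ for some $n$, where $B$ is generated by a projective representation $\rho$ of a finite index subgroup $H\leq G$ and $U_\rho$ satisfies \eqref{K}.
\end{proposition}
\begin{proof}
Consider all quadruples $(n,B,H,\rho)$ with the required properties except possibly \eqref{K}. There is one with $n=1$, given by $\pi$. By the ascending chain condition, choose one whose kernel $\ker\rho\leq G$ is maximal. Note that $B$ has trivial center.

Suppose some non-scalar $u\in U_\rho$, say $u\in\rho(h)$, has a finite conjugacy class $S$. By Lemma \ref{lem:fd} we may apply Lemma \ref{lem:corner} to $D=C^*(S)$. This gives a quadruple $(nk,pBp,H',\rho')$ in which $\ker\rho'$ contains both $\ker\rho$ and $h$. Since $h\notin\ker\rho$, this contradicts maximality.
\end{proof}

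\subsection{Traces and simplicity}\label{sec:traces}
Let $B=C^*(U)$, where $\T\leq U\leq\U(B)$, the group $U$ satisfies \eqref{K}, and $\Gamma=U/\T$ is finitely generated and virtually nilpotent. Fix a finite index normal subgroup $V$ of $U$, containing $\T$, with $V/\T$ nilpotent. Pull back the upper central series of $V/\T$ and append $U$ to obtain
\[
\T=V_0\leq V_1\leq\cdots\leq V_c=V\leq V_{c+1}=U.
\]
Then
\begin{equation}\label{eq:series}
vuv^*\in uV_i\qquad\text{for } v\in V,\ u\in V_{i+1},\ 0\leq i\leq c,
\end{equation}
where the case $i=c$ holds because $V$ is normal. Since $V$ has finite index, \eqref{K} implies that
\begin{equation}\label{eq:relK}
\text{every } u\in U\setminus\T \text{ has infinitely many $V$-conjugates.}
\end{equation}
In particular $V$ also satisfies our hypotheses on $U$.

\begin{lemma}\label{lem:state}
A state $\phi$ on $B$ that is invariant under conjugation by $V$ vanishes on $U\setminus\T$. In particular there is at most one such state.
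\end{lemma}
\begin{proof}
We show by induction that $\phi$ vanishes on $V_i\setminus\T$, which is empty for $i=0$. Assume this for $i$, and suppose $u\in V_{i+1}\setminus\T$ has $\phi(u)\neq0$. Let $u_1,u_2,\dots$ be distinct $V$-conjugates of $u$. No two are proportional, since $\phi$ takes the same nonzero value on all of them. So \eqref{eq:series} gives $u_j^*u_k\in V_i\setminus\T$ for $j\neq k$, and the $u_j$ are orthonormal for $\langle a,b\rangle=\phi(b^*a)$. Bessel's inequality for the vector $1$ gives $\sum_j|\phi(u_j)|^2\leq1$. But every term equals $|\phi(u)|^2>0$.
\end{proof}

\begin{proposition}\label{prop:simple}
The algebra $B$ is simple, has a unique trace $\tau$, and is isomorphic to $C^*_r(\Gamma,\sigma)$ for some $\sigma\in Z^2(\Gamma,\T)$. The same holds for $C^*(V)$ with $V/\T$ in place of $\Gamma$.
\end{proposition}
\begin{proof}
A section $\Gamma\to U$ sending $e$ to $1$ is a $\sigma$-representation for some $\sigma$, so by (F1) it induces a surjection $C^*_r(\Gamma,\sigma)\to B$. Let $I$ be any proper closed ideal of $B$. The amenable group $\Gamma$ acts by conjugation on the state space of $B/I$, so it fixes a state. By Lemma \ref{lem:state} this state pulls back to the canonical trace of $C^*_r(\Gamma,\sigma)$, which is faithful. Hence the composition $C^*_r(\Gamma,\sigma)\to B\to B/I$ is injective. Thus $B\cong C^*_r(\Gamma,\sigma)$ and $I=0$. The trace is unique by Lemma \ref{lem:state}. For the last statement replace $U$ by $V$.
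\end{proof}

Propositions \ref{prop:reduce} and \ref{prop:simple} together prove Theorem \ref{thm:B}.

\subsection{Nuclear dimension}\label{sec:dim}
We first treat the finite extension, keeping the notation of Section \ref{sec:traces}.

\begin{lemma}\label{lem:outer}
The algebra $B$ is the twisted crossed product of $C^*(V)$ by a strongly outer twisted action of $U/V$.
\end{lemma}
\begin{proof}
Choose representatives $u_s\in U$ of the cosets $s\in U/V$, with $u_e=1$. Put $\alpha_s=\Ad u_s$ and $\omega(s,t)=u_su_tu_{st}^*$. Let $E$ be the canonical expectation of $C^*(V)\rtimes_{\alpha,\omega}U/V$ onto $C^*(V)$. Since $\tau$ vanishes on $U\setminus V$, the natural surjection from this crossed product onto $B$ pulls $\tau$ back to the faithful state $\tau\circ E$. So it is an isomorphism.

Let $M=\pi_\tau(B)''$. The weak closure $N$ of $C^*(V)$ in $M$ is the tracial GNS closure of $C^*(V)$. If $x\in V'\cap M$ is positive with $\tau(x)=1$, then $\tau(x\,\cdot)$ is a $V$-invariant state on $B$. It equals $\tau$ by Lemma \ref{lem:state}, so $x=1$. Hence $V'\cap M=\C1$. If $\alpha_s$ is implemented by a unitary $y\in N$, then $y^*u_s$ is therefore a scalar, and $u_s\in N$. For $s\neq e$ this is impossible, since $u_s$ is orthogonal in $L^2(M,\tau)$ to $V$, and hence to $N$.
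\end{proof}

The nilpotent case needs neither \eqref{K} nor simplicity.

\begin{proposition}\label{prop:dim}
Let $W$ be a group of unitaries containing $\T$ such that $W/\T$ is finitely generated and nilpotent of Hirsch length $h$. Then $\dn(C^*(W))\leq8^h$.
\end{proposition}
\begin{proof}
We use induction on $h$. If $h=0$ then $C^*(W)$ is finite dimensional. Otherwise choose $u\in W$ whose image in $W/\T$ is central and has infinite order. Then
\[
wuw^*=\chi(w)u\qquad(w\in W)
\]
for a homomorphism $\chi:W\to\T$. It is trivial on $\T$, so its image is finitely generated. Replacing $u$ by $u^r$ replaces $\chi$ by $\chi^r$, so we may assume that $\chi(W)$ is free abelian, with basis $\lambda_1,\dots,\lambda_d$.

If $d=0$ then $u$ is central. Each quotient in (F2) is generated by an image of $W$ in which $u$ is scalar. Modulo scalars this image has Hirsch length less than $h$. Hence $\dn(C^*(W))\leq2\cdot8^{h-1}$.

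If $d\geq1$, put $W_0=\chi^{-1}(\langle\lambda_2,\dots,\lambda_d\rangle)$ and $C=C^*(W_0)$, and choose $t\in W$ with $\chi(t)=\lambda_1$. Then $W/W_0$ is infinite cyclic and generated by $t$. So $W_0/\T$ has Hirsch length $h-1$, and $C^*(W)$ is a quotient of $C\rtimes_\alpha\Z$ with $\alpha=\Ad t$. It remains to check the hypothesis of (F3).

Fix $m$ and let $\zeta=e^{\pi i/m}$. By Kronecker's theorem the powers of $(\lambda_1,\dots,\lambda_d)$ are dense in $\T^d$. Choose integers $n_k$ with $\lambda_1^{n_k}\to\zeta^{-2}$ and $\lambda_j^{n_k}\to1$ for $j\geq2$. We have $u\in W_0$ and $wu^{n_k}w^*=\chi(w)^{n_k}u^{n_k}$ for $w\in W$. So $x=(u^{n_k})_k$ is a unitary in $C_\infty\cap C'$ with $\alpha(x)=\zeta^{-2}x$. Let $g_j\in C(\T)$ equal $1$ at $\zeta^j$, equal $0$ at the other powers of $\zeta$, and be linear in arc length in between. The elements $f_j=g_j(x)$ satisfy the conditions in (F3).
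\end{proof}

\subsection{Classifiability and real rank}
We can now prove Theorem \ref{thm:A}.

\begin{theorem}
If $\pi$ is an irreducible unitary representation of a finitely generated virtually nilpotent group $G$, then $C^*_\pi(G)$ is a classifiable C*-algebra with a unique trace and real rank 0.
\end{theorem}
\begin{proof}
By Schur's lemma $C^*_\pi(G)$ has trivial center. So Proposition \ref{prop:reduce} gives $C^*_\pi(G)\cong M_n\otimes B$, with $B=C^*(U)$ as in Section \ref{sec:traces}. All the properties in question pass to matrix algebras, so it suffices to prove them for $B$. By Proposition \ref{prop:simple} and (F1), both $B$ and $C^*(V)$ are separable, simple and nuclear, have a unique trace and satisfy the UCT. It remains to show that $B$ has finite nuclear dimension and real rank 0.

If $V=\T$, then \eqref{eq:relK} forces $U=\T$ and $B=\C$. Otherwise choose $u\in V_1\setminus\T$. By \eqref{eq:series}, the formula $vuv^*=\chi(v)u$ defines a homomorphism $\chi:V/\T\to\T$. Its image is finitely generated, and infinite by \eqref{eq:relK}, so it contains $e^{2\pi i\theta}$ for some irrational $\theta$. By (F5), $C^*(V)$ contains $A_\theta$ unitally. Hence $C^*(V)$ is infinite dimensional and $\tau_*(K_0(B))\supseteq\Z+\theta\Z$ is dense in $\R$.

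By Proposition \ref{prop:dim} and (F4a), $C^*(V)$ is $\mathcal Z$-stable. By Lemma \ref{lem:outer} and (F4b), so is $B$. Therefore $B$ has finite nuclear dimension by (F4a) and real rank 0 by (F4c).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} S. Barlak and X. Li, \emph{Cartan subalgebras and the UCT problem}, Adv. Math. 316 (2017).
\bibitem{BO} E. B\'edos and T. Omland, \emph{On twisted group C*-algebras associated with FC-hypercentral groups and other related groups}, Ergodic Theory Dynam. Systems 36 (2016).
\bibitem{BO2} E. B\'edos and T. Omland, \emph{C*-irreducibility for reduced twisted group C*-algebras}, arXiv:2203.16998.
\bibitem{CM} A. L. Carey and W. Moran, \emph{Characters of nilpotent groups}, Math. Proc. Cambridge Philos. Soc. 96 (1984).
\bibitem{Ca} J. R. Carri\'on, \emph{Classification of a class of crossed product C*-algebras associated with residually finite groups}, J. Funct. Anal. 260 (2011).
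\bibitem{Eck} C. Eckhardt, \emph{C*-algebras generated by representations of virtually nilpotent groups}, arXiv:2307.08841.
\bibitem{EG} C. Eckhardt and E. Gillaspy, \emph{Irreducible representations of nilpotent groups generate classifiable C*-algebras}, M\"unster J. Math. 9 (2016).
\bibitem{EGM} C. Eckhardt, E. Gillaspy and P. McKenney, \emph{Finite decomposition rank for virtually nilpotent groups}, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{EM} C. Eckhardt and P. McKenney, \emph{Finitely generated nilpotent group C*-algebras have finite nuclear dimension}, J. Reine Angew. Math. 738 (2018).
\bibitem{EW} C. Eckhardt and J. Wu, \emph{Nuclear dimension and virtually polycyclic groups}, arXiv:2408.07223.
\bibitem{HWZ} I. Hirshberg, W. Winter and J. Zacharias, \emph{Rokhlin dimension and C*-dynamics}, Comm. Math. Phys. 335 (2015).
\bibitem{LV} A. Levit and I. Vigdorovich, \emph{Characters of solvable groups, Hilbert--Schmidt stability and dense periodic measures}, arXiv:2206.02268.
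\bibitem{MS} H. Matui and Y. Sato, \emph{$\mathcal Z$-stability of crossed products by strongly outer actions II}, Amer. J. Math. 136 (2014).
\bibitem{Mu} G. J. Murphy, \emph{Uniqueness of the trace and simplicity}, Proc. Amer. Math. Soc. 128 (2000).
\bibitem{Om} T. Omland, \emph{Selflessness for twisted group C*-algebras of amenable groups and their inclusions}, arXiv:2606.27198.
\bibitem{Pa} J. A. Packer, \emph{Twisted group C*-algebras corresponding to nilpotent discrete groups}, Math. Scand. 64 (1989).
\bibitem{PR} J. A. Packer and I. Raeburn, \emph{Twisted crossed products of C*-algebras}, Math. Proc. Cambridge Philos. Soc. 106 (1989).
\bibitem{Ri} M. A. Rieffel, \emph{C*-algebras associated with irrational rotations}, Pacific J. Math. 93 (1981).
\bibitem{Ro} M. R\o rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing C*-algebras}, Internat. J. Math. 15 (2004).
\bibitem{SWW} Y. Sato, S. White and W. Winter, \emph{Nuclear dimension and $\mathcal Z$-stability}, Invent. Math. 202 (2015).
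\bibitem{Se} D. Segal, \emph{Polycyclic Groups}, Cambridge University Press, 1983.
\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory 17 (1999).
\bibitem{Wi} W. Winter, \emph{Nuclear dimension and $\mathcal Z$-stability of pure C*-algebras}, Invent. Math. 187 (2012).
\bibitem{WZ} W. Winter and J. Zacharias, \emph{The nuclear dimension of C*-algebras}, Adv. Math. 224 (2010).
\bibitem{Zal} A. E. Zalesskii, \emph{Irreducible representations of finitely generated nilpotent torsion-free groups}, Math. Notes 9 (1971).
\end{thebibliography}

\end{document}
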